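\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\bw}{{\textstyle\bigwedge^{2}}}

\title[Exterior flattenings and Segre-Grassmann varieties]{Minors of Exterior Flattenings and Equations for\\ Segre-Grassmann Secant Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
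Daleo, Hauenstein and Oeding proved that the exterior flattening of three generic skew-symmetric $n\times n$ matrices has irreducible determinant for $n\ge5$, and so found the prime ideals of the Abo-Wan hypersurfaces. We settle the corresponding question for minors of every size. For $n\geq 3$ and $1\le t<3n$, the minors of size $t+1$ generate a prime ideal if and only if $t\ge\max\{2n+5,7n/3\}$ or $(n,t)=(5,14)$. We then classify the secant varieties of $\Seg(\PP^2\times\G(1,n-1))$ whose prime ideals are generated by the corresponding minors: they are the Abo-Wan hypersurfaces and three varieties of higher codimension. All are projectively normal and arithmetically Cohen-Macaulay. We also describe the prime ideal of every defective secant variety of $\Seg(\PP^2\times\G(1,n-1))$.
\end{abstract}

\maketitle

\section{Introduction}
For a variety $X\subset\PP^N$, the \emph{$r$-secant variety} $\sigma_r(X)$ is the closure of the union of the linear spaces spanned by $r$ points of $X$. It is \emph{defective} if its dimension is less than $\min\{r(\dim X+1)-1,N\}$. When $X$ consists of decomposable tensors, equations for $\sigma_r(X)$ are tests for border rank. Most known equations are minors of matrices that depend linearly on the tensor, such as the exterior flattenings of Strassen and Ottaviani \cite{Strassen,Ott,LO}. It is usually easy to see that such minors vanish and hard to decide whether they generate the ideal; see \cite{CEO} for triples of symmetric matrices.

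We consider triples of skew-symmetric $n\times n$ matrices, so that $X$ is the Segre-Grassmann variety $X_n=\Seg(\PP^2\times\G(1,n-1))$. The exterior flattening $\varphi_T$ is a symmetric matrix of size $3n$, and its minors of size $4r+1$ vanish on $\sigma_r(X_n)$. Abo and Wan \cite{AW} discovered that $\sigma_{3\ell+2}(X_{4\ell+3})$ is a defective hypersurface. Daleo, Hauenstein and Oeding \cite{DHO} showed that $\det\varphi_T$ generates its ideal for $\ell\ge1$, by proving that this determinant is irreducible for $n\ge5$.

Open subsets of the smaller rank loci of $\varphi_T$ have been studied through orthogonal bundles on $\PP^2$. Following Ottaviani's treatment of the symplectic case \cite{Ott}, Abuaf and Boralevi \cite{AB} proved that certain moduli spaces of such bundles are irreducible. Choy \cite{Choy} proved that the scheme of ADHM data for $\mathrm{SO}(\rho)$ is irreducible and normal for $\rho\ge5$, and reduced but reducible for $\rho=4$. His theorem describes the locus $\rank\varphi_T\le2n+\rho$ when $n$ is even and one of the three matrices is invertible. The ideal of minors also depends on the triples that span a space of singular matrices. For odd $n$ all triples do so, and for either parity degenerate triples can form additional components.

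This paper has two aims. The first is to decide which ideals of minors of $\varphi_T$ are prime. For minors of size $t+1$ the answer is $t\ge\max\{2n+5,7n/3\}$, together with the determinant for $n=5$ (Theorem~\ref{thm:minors}). The second is to find all the secant varieties of $X_n$ to which the theorem of \cite{DHO} extends. Besides the hypersurfaces, they are
\[
\sigma_6(X_9),\qquad\sigma_7(X_{10}),\qquad\sigma_{10}(X_{14}),
\]
of codimensions $6$, $3$ and $3$. We show that these varieties and the hypersurfaces are projectively normal. For $n\ge4$ just two defective secant varieties remain, and their prime ideals are obtained from the minors by saturating with respect to one explicit polynomial (Theorem~\ref{thm:main}).

The paper is arranged as follows. Section~\ref{sec:notation} fixes notation and states the results that we quote. Section~\ref{sec:dim} computes the dimensions of the secant varieties of $X_n$. Section~\ref{sec:main} gives their ideals, relying on the study of minors in Section~\ref{sec:minors}.

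\section{Notation and preliminaries}\label{sec:notation}
Let $V=\CC^3$, $W=\CC^n$ and $U=W^*$. The cone over $X_n$ consists of the tensors $v\otimes(w\wedge w')\in V\otimes\bw W$ and has dimension $2n-1$. The expected codimension of $\sigma_r(X_n)$ is therefore $\max\{0,e(n,r)\}$, where
\[
e(n,r)=3\binom n2-r(2n-1).
\]
We write $T\in V\otimes\bw W$ as a triple $(T_1,T_2,T_3)$, and regard each $T_i$ both as a skew form on $U$ and as a map $U\to W$. The exterior flattening is
\[
\varphi_T=\begin{pmatrix}0&T_3&-T_2\\-T_3&0&T_1\\T_2&-T_1&0\end{pmatrix}.
\]
Let $I_{n,t}$ be the ideal generated by its minors of size $t+1$, and let $D_{n,t}\subset V\otimes\bw W$ be the scheme that they define. Since $\varphi_T$ has rank $4$ on $X_n$, the ideal $I_{n,4r}$ vanishes on $\sigma_r(X_n)$.

\begin{theorem}[{\cite[Thm.~6.3]{AW}, \cite[Thm.~6.1]{DHO}}]\label{thm:known}
For $\ell\ge1$, $\sigma_{3\ell+2}(X_{4\ell+3})$ is a hypersurface. The polynomial $\det\varphi_T$ is the cube of a cubic for $n=3$, the square of a sextic for $n=4$, and irreducible for $n\geq 5$.
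\end{theorem}

We use the statement about the determinant only for $n\le5$.

\begin{prop}[\cite{Kutz,HT}]\label{prop:sym}
Put $c=3n-t\ge1$. Every component of $D_{n,t}$ has codimension at most $\binom{c+1}2$. On an open set where equality holds, $D_{n,t}$ is Cohen-Macaulay. If equality holds everywhere, then
\[
\deg D_{n,t}=\prod_{i=0}^{c-1}\binom{3n+i}{c-i}\Big/\binom{2i+1}{i}.
\]
\end{prop}

\subsection{Symmetry and inheritance}\label{sec:inherit}
The connected group $\GL(V)\times\GL(W)$ preserves $I_{n,t}$. It therefore preserves each component of $D_{n,t}$ and each component of its singular locus. The inclusion $\CC^n\to\CC^{n+1}$ and the projection back make the coordinate ring of $D_{n,t}$ a retract, hence a subring, of that of $D_{n+1,t}$. Thus, if $I_{n,t}$ is not prime, neither is $I_{n',t}$ for any $n'\ge n$.

\section{Computing dimensions with matrices of conics}\label{sec:dim}
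Dimensions of secant varieties of Segre-Grassmann varieties are the subject of \cite{AW}, and we claim no priority for the defective cases below. We need the exact values and the completeness of the list, so we give a proof.

\begin{theorem}\label{thm:dim}
For $n\ge4$, $\sigma_r(X_n)$ has the expected dimension, except for the hypersurfaces $\sigma_{3\ell+2}(X_{4\ell+3})$ and for $\sigma_4(X_6)$, $\sigma_5(X_8)$, $\sigma_7(X_{10})$. The last three have codimensions $3$, $10$, $3$.
\end{theorem}

We first pass to a smaller problem by a form of Gale duality. Let $B=\CC^h$ with $h\ge2$. Given points $v_1,\dots,v_r\in V$ and planes (two-dimensional subspaces) $\Pi_1,\dots,\Pi_r\subset B^*$, consider the linear system
\begin{equation}\label{eq:eta}
\eta\in\Sym^2V^*\otimes\bw B,\qquad\Pi_i\subset\ker\eta(v_i)\quad(1\le i\le r).
\end{equation}
The unknown is a skew matrix of conics. Let $\delta(h,r)$ be the dimension of the solution space for general data, and put $\delta(0,r)=\delta(1,r)=0$.

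As in \cite{CGG}, we will specialize to coordinate planes. A loopless multigraph with $h$ vertices and $r$ edges gives one coordinate plane $\Pi_i$ for each edge, while the $v_i$ stay general. Then \eqref{eq:eta} says that the entry $\eta_{\alpha\beta}$ vanishes at $v_i$ whenever the $i$-th edge meets $\{\alpha,\beta\}$.

\begin{lemma}\label{lem:gale}
If $n\ge4$, $h=2r-n\ge0$ and $2r\ge3h$, then $\codim\sigma_r(X_n)=e(n,r)+\delta(h,r)$.
\end{lemma}
\begin{proof}
Take general points $v_i\otimes\omega_i$ of the cone over $X_n$, where $\omega_i$ spans $\bw L_i$ for a plane $L_i\subset W$. Let $Y=\bigoplus L_i$, and let $B$ be the kernel of $Y\to W$. It is a general $h$-dimensional subspace of $Y$, with projections $p_i\colon B\to L_i$. Put $E=V^*\otimes B$ and define
\[
\iota\colon E\to Y,\qquad\iota(\ell\otimes b)=(\ell(v_i)p_i(b))_i.
\]
This map is injective. For $h=1$ this holds because $r\ge3$. For $h\ge2$, specialize to a multigraph with all degrees at least three.

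By Terracini's lemma, the codimension is the dimension of the space of $F\in V^*\otimes\bw W^*$ annihilating every $V\otimes\omega_i+v_i\otimes(L_i\wedge W)$. On $Y$, the forms that satisfy these conditions are
\[
F(v)(y,y')=\det(v,v_i,v_j)\,g(y,y')\qquad(y\in L_i,\ y'\in L_j),
\]
where $g$ is a symmetric form on $Y$ vanishing on each $L_i\times L_i$. The space of such $g$ has dimension $2r(r-1)$. The form $F$ descends to $W$ exactly when $g$ annihilates the image of
\[
\mu\colon\bigoplus_j(v_j^\perp\otimes B)\otimes L_j\longrightarrow\bigoplus_{i<j}L_iL_j\subset\Sym^2Y,\qquad a\otimes y\mapsto\iota(a)y.
\]
The source has dimension $4hr$. Since $\iota$ is injective, the kernel of $E\otimes Y\to\Sym^2Y$ is
\[
\bw E=(\bw V^*\otimes\Sym^2B)\oplus(\Sym^2V^*\otimes\bw B).
\]
View $\tilde\eta\in\bw E$ as a bilinear map $V\times V\to B\otimes B$. It lies in the source of $\mu$ if and only if $(1\otimes p_j)\tilde\eta(v_j,v_j)=0$ for all $j$. This is no condition on the first summand, and it is \eqref{eq:eta} on the second. The codimension is thus
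\[
2r(r-1)-4hr+3\tbinom{h+1}2+\delta(h,r)=e(n,r)+\delta(h,r).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
Let $h\ge3$ and $c=2r-3h\in\{2,3\}$, and take $\dim B=h+2$. Impose \eqref{eq:eta} at $r$ general pairs $(v_i,\Pi_i)$ and at three pairs $(v'_k,\Pi)$, with general points $v'_k$ and one general plane $\Pi$. Then every solution descends to $B^*/\Pi$. In particular, $\delta(h+2,r+3)\le\delta(h,r)$.
\end{lemma}
\begin{proof}
For $x\in\Pi$, the vector of conics $\theta_x=\eta(x,\cdot)$ vanishes at the three points $v'_k$, and satisfies $\theta_x(v_i)|_{\Pi_i}=0$ and $\theta_x(x)=0$. We show that these conditions force the linear map $x\mapsto\theta_x$ to vanish. By semicontinuity we may let the $\Pi_i$ come from an $(h+2)$-cycle with $(h+c-4)/2$ disjoint chords. This simple graph has $r$ edges. It has $6-c$ vertices of degree two, and the others have degree three.

The coordinate of $\theta_x$ at a vertex of degree three vanishes at six general points, so it is zero. At a vertex $\alpha$ of degree two it is $\ell_\alpha(x)f_\alpha$, where $\ell_\alpha\in\Pi^*$ and $f_\alpha$ is the conic through the five relevant points. The Cremona transformation based at the $v'_k$ turns the $f_\alpha$ into lines through distinct pairs of general points, with each point used at most twice. Hence any three of the $f_\alpha$ are independent.

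The last condition reads $\sum_\alpha\ell_\alpha(x)x_\alpha f_\alpha=0$. For $c=3$ it gives $\ell_\alpha=0$. For $c=2$ it shows that the four binary quadrics $\ell_\alpha x_\alpha$ are nonzero scalar multiples of a single quadric. That quadric is divisible by four pairwise independent linear forms $x_\alpha|_\Pi$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:delta}
If $2r\ge3h+2$, then $\delta(h,r)=0$, except that $\delta(2,4)=2$ and $\delta(2,5)=\delta(4,7)=1$.
\end{lemma}
\begin{proof}
For $h=2,3$ the conditions say $\eta(v_i)=0$, so $\delta(h,r)=\binom h2\max\{0,6-r\}$. For $(h,r)=(4,7)$ there are $36$ unknowns and $35$ conditions. The complete graph on four vertices with one edge doubled has a one-dimensional solution space. Hence $\delta(4,7)=1$, and $\delta(4,8)=0$. Since $\delta$ is nonincreasing in $r$, Lemma~\ref{lem:step} reduces everything else to $\delta(6,10)=0$.

Let $\eta_0$ be a nonzero solution for general data with $(h,r)=(4,7)$. We claim that $\Pf\eta_0\ne0$. If $\eta_0$ vanished at one $v_i$, then by symmetry it would vanish at all seven and be zero. So $\eta_0$ determines the planes $\Pi_i=\ker\eta_0(v_i)$. With the $v_i$ fixed, these solutions therefore sweep out a set of dimension $28+1$. Take $v_1,v_2,v_3$ as a basis of $V$ and write $\eta_0=\sum_{i\le j}\eta^{ij}x_ix_j$. The three $\eta^{ii}$ are pairwise independent points of the five-dimensional Pl\"ucker cone. If $\Pf\eta_0=0$, then $\eta^{ij}$ is orthogonal to $\eta^{ii}$ and $\eta^{jj}$ for the Pl\"ucker form. This allows at most $15+12<29$ parameters, and the claim follows.

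Now take the data of Lemma~\ref{lem:step} with $(h,r)=(4,7)$. The solution space is spanned by $\eta_0$, and each $\eta_0(v'_k)$ is nondegenerate on $B^*/\Pi$. Suppose that $\delta(6,10)>0$. Then \eqref{eq:eta} has constant rank near these data, so $\eta_0$ extends along every deformation. Move the plane at $v'_k$ to $\{x+\tau\psi_k(x):x\in\Pi\}$, for arbitrary linear maps $\psi_k\colon\Pi\to B^*$. A first-order extension $\eta_0+\tau\eta_1$ satisfies
\[
\eta_1(v'_k)(x,\cdot)=-\eta_0(v'_k)(\psi_k(x),\cdot)\qquad(x\in\Pi).
\]
The right sides range over $\operatorname{Hom}(\Pi,\Pi^\perp)^3$. So the restrictions $\eta_1|_{\Pi\times B^*}$ span a space of dimension at least $24$.

On the other hand, the space of all restrictions to $\Pi\times B^*$ has dimension $54$. Ours satisfy the $28$ conditions $\eta_1(v_i)(\Pi,\Pi_i)=0$ and the three conditions $\eta_1(v'_k)(\Pi,\Pi)=0$. The former are independent already on the restrictions that vanish on $\Pi\times\Pi$, as the multigraph on four vertices used above shows. So all $31$ conditions are independent, and they leave dimension $23$. This is a contradiction.
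\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
If $2r<n$, the planes $L_i$ are independent, and so are the $r$ tangent spaces. Otherwise put $h=2r-n$ and $c=3n-4r=2r-3h$. Lemmas~\ref{lem:gale} and~\ref{lem:delta} settle $c\ge2$, and Theorem~\ref{thm:known} settles $c=1$. If $c=0$, then $(n,r,h)=(4k,3k,2k)$. The union of $k$ disjoint triple edges gives $\delta(h,r)\le3k=-e(n,r)$, so $\sigma_r(X_n)$ fills the ambient space.

For $c<0$ we prove filling by descending induction on $c$. We know that $\sigma_{r+1}(X_{n+2})$ has codimension at most one. Take $r+1$ general points of $X_{n+2}$, with planes $L_i$. If $\sigma_r(X_n)$ did not fill, then for each $i$ we could pull back a nonzero conormal form from $\CC^{n+2}/L_i$. These forms would be proportional. Their common kernel would contain $\sum L_i=\CC^{n+2}$, which is impossible.
\end{proof}

\section{The ideals of the secant varieties $\sigma_r(\Seg(\PP^2\times\G(1,n-1)))$}\label{sec:main}
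For even $n$, the \emph{Pfaffian curve} of $T$ is the plane curve $\Pf(x_1T_1+x_2T_2+x_3T_3)=0$ of degree $n/2$. Let $\Delta(T)$ be its discriminant.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $0<4r<3n$.
\begin{enumerate}
\item The minors of $\varphi_T$ of size $4r+1$ generate the prime ideal of $\sigma_r(X_n)$ if and only if $(n,r)$ occurs in the following table.
\[
\begin{array}{c|c|c|c}
(n,r)&\text{size of minors}&\text{codimension}&\text{degree}\\\hline
(4\ell+3,\,3\ell+2),\ \ell\ge1&12\ell+9&1&12\ell+9\\
(9,6)&25&6&1068795\\
(10,7)&29&3&4495\\
(14,10)&41&3&12341
\end{array}
\]
In all these cases the homogeneous coordinate ring is normal and Cohen-Macaulay.
\item For $(n,r)=(6,4)$ and $(8,5)$, the prime ideal of $\sigma_r(X_n)$ is $I_{n,4r}:\Delta^\infty$.
\end{enumerate}
For $n\ge4$, every defective secant variety of $X_n$ occurs in (1) or (2).
\end{theorem}
\begin{proof}
The last assertion is Theorem~\ref{thm:dim}. For the others we use Theorem~\ref{thm:minors} and Lemma~\ref{lem:four} below. Put $c=3n-4r$, so that $n+c\equiv0\pmod4$.

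(1) If $I_{n,4r}$ is prime, then $4r\ge2n+6$, that is, $n\ge c+6$. If it is the ideal of $\sigma_r(X_n)$, then also $e(n,r)\le\binom{c+1}2$, which reads
\[
n(2c-3)\le2c^2+3c.
\]
For $c\ge4$ this contradicts $n\ge c+6$. For $c=3$ it leaves $n=9$, for $c=2$ it leaves $n=10,14$, and for $c=1$ it leaves $n=7,11,15,\dots$. These are the entries of the table.

Conversely, each entry has $4r\ge2n+5$ and $4r>7n/3$. So $D_{n,4r}$ is integral, normal and Cohen-Macaulay of codimension $\binom{c+1}2$. It contains the cone over $\sigma_r(X_n)$, which has the same codimension by Theorem~\ref{thm:dim}. Hence the two coincide, and Proposition~\ref{prop:sym} gives the degrees.

(2) Here $4r=2n+4$. By Lemma~\ref{lem:four}, the part of $D_{n,4r}$ where $\Delta\ne0$, if nonempty, is integral of codimension $\binom{c+1}2$. This is again the codimension of $\sigma_r(X_n)$, so it suffices to show that $\Delta$ does not vanish on $\sigma_r(X_n)$. As $r=n/2+1$, the Pfaffian of a general tensor $\sum v_i\otimes\omega_i$ is $\sum_ia_i\prod_{j\ne i}v_j$, where the $v_j$ are read as linear forms and all $a_i\ne0$. Rescaling the $\omega_i$ makes the $a_i$ general. By Bertini's theorem the curve is smooth away from the base points $v_i=v_j=0$. It is also smooth at these points, with tangent line $a_iv_j+a_jv_i=0$.
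\end{proof}

\begin{remark}
That the determinant generates the ideal in the first row is the theorem of \cite{DHO}. In (2) we do not find minimal generators. We also do not determine the ideals of the non-defective secant varieties outside the table; part (1) shows that they require further equations.
\end{remark}

\section{Minors of tensor products of generic matrices}\label{sec:minors}
In the notation of \cite{DHO}, $\varphi_T$ is the product $P\boxtimes Q$ of generic skew-symmetric matrices of sizes $3$ and $n$.

\begin{theorem}\label{thm:minors}
Let $n\ge3$ and $1\le t<3n$.
\begin{enumerate}
\item If $t\ge\max\{2n+5,7n/3\}$, then $I_{n,t}$ is prime, and $D_{n,t}$ is Cohen-Macaulay of codimension $\binom{3n-t+1}2$. In this range $D_{n,t}$ is normal if and only if $t>7n/3$.
\item In all other cases except $(n,t)=(5,14)$, the ideal $I_{n,t}$ is not prime. The ideal $I_{5,14}$ is prime.
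\end{enumerate}
\end{theorem}

Throughout this section we write $D=D_{n,t}$ and
\[
c=3n-t,\qquad\rho=t-2n=n-c.
\]
The inequalities $t\ge7n/3$, $3c\le2n$ and $n\le3\rho$ are equivalent. The \emph{surplus} of a subset of $D$ is its codimension in $V\otimes\bw W$ minus $\binom{c+1}2$.

\medskip
\textbf{Summary of proof:} We fix the pencil $(T_1,T_2)$ and let $T_3$ vary, as is done for pencils with an invertible member in \cite{AB,Choy}. The rank condition becomes a condition on isotropic vectors in a quadratic space of dimension $\rho$, indexed by the Kronecker blocks of the pencil. Generic pencils give one component when $\rho\ge5$. We then show that all other pencils contribute only sets of positive surplus, as long as $3c\le2n$.

\subsection{Isotropic vectors}
Let $H$ be a nondegenerate quadratic space of dimension $\rho$, and let $R=\CC[x,y]$. Define schemes
\begin{align*}
Z_d&=\{f\in H\otimes R_d:\langle f,f\rangle=0\},\\
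J_\lambda&=\{(a,b)\in(H\otimes\CC[\zeta]/(\zeta^\lambda))^2:\langle a,a\rangle=\langle a,b\rangle=\langle b,b\rangle=0\}.
\end{align*}
They are given by $2d+1$ and $3\lambda$ equations. Call $f$ \emph{regular} if it has no zero on $\PP^1$, and call $(a,b)$ \emph{regular} if $a(0)$ and $b(0)$ are independent. The equations of $J_\lambda$ also occur in \cite{Choy}, as a moment map.

\begin{lemma}\label{lem:iso}
At a regular point, these equations have independent differentials. For $\rho\ge3$, $Z_d$ and $J_1$ are complete intersections in which the irregular points have codimension at least $\rho-3$. They are irreducible for $\rho\ge5$. For $\rho\ge4$, $J_\lambda$ is a complete intersection in which the irregular points have codimension at least $\rho-4$.
\end{lemma}
\begin{proof}
Two general coordinates of a regular $f$ are coprime, so they generate $R_{2d}$. This proves independence for $Z_d$. For $J_\lambda$ it holds because a regular pair is part of a basis over $\CC[\zeta]/(\zeta^\lambda)$.

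A nonzero $f\in Z_d$ is a scalar form times a regular element of some $Z_e$. For given $e$, such $f$ depend on at most $d-e+(\rho-2)(e+1)+1$ parameters. This is $(\rho-3)(d-e)$ less than the expected dimension $(\rho-2)(d+1)+1$. The irregular points of $J_1$ have dimension $\rho$, and the expected dimension is $2\rho-3$. For $\rho\ge5$ both cones are normal by Serre's criterion, and hence irreducible.

After possibly exchanging $a$ and $b$, write a point of $J_\lambda$ as $a=\zeta^ia'$, $b=ga+\zeta^jb'$. Here $0\le i\le j\le\lambda$, the polynomial $g$ has degree less than $j-i$, and those of $a'(0),b'(0)$ that occur are independent. There are $2\rho\lambda-\rho(i+j)+j-i$ parameters. The products $\langle a',a'\rangle$, $\langle a',b'\rangle$, $\langle b',b'\rangle$ must vanish to orders $\lambda-2i$, $\lambda-i-j$, $\lambda-2j$. These are at least $3\lambda-3(i+j)$ independent conditions. The dimension is thus at most $(2\rho-3)\lambda-(\rho-2)i-(\rho-4)j$, and the irregular points are those with $j\ge1$.
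\end{proof}

\begin{lemma}\label{lem:orth}
Let $\rho\ge5$ and $d_1,\dots,d_u\ge2$. Consider the tuples $(f_k)\in\prod Z_{d_k}$ with all $\langle f_k,f_l\rangle=0$ and with rank $j$ over $\CC(x,y)$, where necessarily $j\le\rho/2$. They have codimension at least
\[
3\binom j2-\kappa+(u-j)(3\rho-3j-5),
\]
where $\kappa=2$ if $2j=\rho$ and $\kappa=0$ otherwise.
\end{lemma}
\begin{proof}
Choose the $f_k$ successively. Suppose that those already chosen have rank $i\le j$, and let $f\in Z_d$ be the next one. If $f$ does not raise the rank, it is determined by $i$ of its coordinates. Such $f$ have codimension at least $(\rho-2-j)(d+1)+1\ge3\rho-3j-5$ in $Z_d$.

Suppose that $f$ raises the rank, so that $\rho-2i\ge2$. For general $p\in\PP^1$, the earlier vectors span an isotropic $i$-dimensional space $F_p$, and $f$ lies in the cone $C=\{f\in Z_d:f(p)\perp F_p\text{ for general }p\}$. Take a one-parameter subgroup of $\mathrm{SO}(H)$ with distinct weights on $H$. It has finitely many fixed points in the Grassmannian, so infinitely many $F_p$ have the same isotropic limit $F$. The flat limit of $\PP C$ then lies in the locus $f\perp F$. Hence $\dim C\le i(d+1)+\dim Z'_d$, where $Z'_d$ is defined with $F^\perp/F$ in place of $H$.

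If $\rho-2i\ge3$, Lemma~\ref{lem:iso} shows that $C$ has codimension at least $i(d+1)\ge3i$ in $Z_d$. If $\rho-2i=2$, then $\dim Z'_d=d+1$, and the codimension is at least $(i-1)(d+1)+1\ge3i-2$. Summing over the $u$ steps gives the bound.
\end{proof}

\subsection{Fixing a pencil}
For a pencil $(T_1,T_2)$ put
\[
U_0=\ker T_1\cap\ker T_2,\qquad\Sigma=\{(w_1,w_2)\in U^2:T_2w_1=T_1w_2\}.
\]
In this subsection we assume that $U_0=0$ and $0\le\rho\le n$. The last block row of $\varphi_T$ is then surjective, so $\dim\Sigma=n$. Invertible row and column operations, polynomial in $T_3$, turn $\varphi_T$ into the direct sum of an identity matrix of size $2n$ and the matrix of the quadratic form
\[
q(w_1,w_2)=T_3(w_1,w_2)\quad\text{on }\Sigma.
\]
So the fiber of $D$ over the pencil is defined, as a scheme, by $\rank q\le\rho$.

Let $M$ be the graded cokernel of $xT_2-yT_1\colon U\otimes R(-1)\to W\otimes R$. Then $M_0=W$ and $M_1=\Sigma^*$, and the linear map $T_3\mapsto q$ sends $w\wedge w'$ to $(xw)(yw')-(xw')(yw)$. The decomposition $\Sym^2(W\otimes R_1)=(\Sym^2W\otimes R_2)\oplus\bw W$ gives an exact sequence
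\begin{equation}\label{eq:seq}
\bw W\longrightarrow\Sym^2M_1\longrightarrow(\Sym^2_RM)_2\longrightarrow0.
\end{equation}
Let $m$ be the dimension of the last term. The Gram map $\sigma\mapsto\langle\sigma,\sigma\rangle$ sends $H\otimes M_1$ onto the forms of rank at most $\rho$. Its fibers have dimension at least $\binom\rho2$, and over the forms of rank $\rho$ it is a principal $\mathrm O(H)$-bundle. Let $G\subset H\otimes M_1$ be the scheme defined by the $m$ equations $\langle\sigma,\sigma\rangle=0$ in $(\Sym^2_RM)_2$. By \eqref{eq:seq}, the fiber of $D$ has codimension in $\bw W$ at least
\begin{equation}\label{eq:fiber}
\binom{n+1}2-m-\dim G+\binom\rho2=\binom{c+1}2+\codim G-m.
\end{equation}

By Kronecker's theorem, a finitely generated $R$-module with generators in degree zero and linear relations is a direct sum of modules of three kinds:
\begin{itemize}
\item $A_d$ for $d\ge1$, the ideal $(x,y)^{d-1}$ shifted so that $(A_d)_1=R_d$;
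\item $N_d$ for $d\ge2$, with the transposed presentation and $\dim(N_d)_k=\max\{0,d-1-k\}$;
\item $K_{p,\lambda}$, given by a Jordan block of size $\lambda$ at $p\in\PP^1$, with every graded piece isomorphic to $\CC[\zeta]/(\zeta^\lambda)$.
\end{itemize}
In particular, every such module $M'$ satisfies
\begin{equation}\label{eq:growth}
\dim M'_2\le\dim M'_1+\rank M'.
\end{equation}
The normal form of skew pencils \cite{Thompson} states that $M$ determines the $\GL(W)$-orbit of our pencil, and that
\[
M=\bigoplus_{i=1}^u(A_{d_i}\oplus N_{d_i})\oplus\bigoplus_kK_{p_k,\lambda_k}^{\oplus2},\qquad d_i\ge2,\qquad n=\sum(2d_i-1)+2\sum\lambda_k.
\]
The \emph{type} of the pencil records the $d_i$, the $\lambda_k$ and the coincidences among the $p_k$. Let $\nu$ be the number of distinct $p_k$, and put $\varepsilon=\sum\lambda_k-\nu$.

For an indecomposable summand, the relations in \eqref{eq:seq} are the $2\times2$ minors of a two-row Hankel matrix with entries $z_i$. None, both, or one of the two extreme entries is zero, for $A_d$, $N_d$, $K_{p,\lambda}$ respectively. The relations say that $z_iz_j$ depends only on $i+j$. So the degree two parts of the three symmetric squares are $R_{2d}$, $0$ and $\CC[\zeta]/(\zeta^\lambda)$. Also $(K_{p,\lambda}\otimes_RK_{p,\lambda})_2=\CC[\zeta]/(\zeta^\lambda)$. It follows that
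\[
G\subset Z:=\prod_iZ_{d_i}\times\prod_kJ_{\lambda_k}\times\prod_iH\otimes(N_{d_i})_1.
\]
Write $f_i$ and $(a_k,b_k)$ for the coordinates in the first two products. The tensor products of different blocks give the remaining equations of $G$. These include
\begin{equation}\label{eq:cross}
\begin{gathered}
\langle f_i,f_j\rangle=0,\qquad\langle f_i(p_k),a_k(0)\rangle=\langle f_i(p_k),b_k(0)\rangle=0,\\
\langle a_k(0),a_l(0)\rangle=0\quad\text{if }p_k=p_l.
\end{gathered}
\end{equation}
Let $\gamma$ be the minimum of $\dim Z-\dim G$ over the pencils of the given type.

\begin{lemma}\label{lem:type}
If $4\le\rho\le n$, the tensors in $D$ whose pencil has a given type have surplus at least $\gamma+\varepsilon-\binom u2$.
\end{lemma}
\begin{proof}
The tangent space to the orbit of the pencil is $W\wedge(xT_2-yT_1)U\subset\bw W\otimes R_1$. So the normal space is $(\bigwedge_R^2M)_1$, and the pencils of the given type have codimension at least $\dim(\bigwedge_R^2M)_1-\nu$. The tensor product of any two of the summands of $M$ occurs in both $\Sym^2_RM$ and $\bigwedge^2_RM$. The ranks of these products add up to $\binom u2$, so \eqref{eq:growth} gives
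\[
m-\dim({\textstyle\bigwedge^2_R}M)_1\le\sum(2d_i+1)+2\sum\lambda_k+\binom u2.
\]
By Lemma~\ref{lem:iso}, $\codim G\ge\sum(2d_i+1)+3\sum\lambda_k+\gamma$. Now add the codimension of the type to \eqref{eq:fiber}.
\end{proof}

Call a pencil \emph{generic} if either $u=\varepsilon=0$ or $M=A_d\oplus N_d$. For even $n$ this means that its Pfaffian has simple roots. For odd $n$ it means that every nonzero member has corank one. Both conditions are open. Call a pencil \emph{subgeneric} if $u=0$, the $p_k$ are distinct, one $\lambda_k$ is $2$, and the others are $1$.

For these pencils $G=Z$, and $G$ has no equations beyond those of $Z$. Indeed, for $p\ne p'$ the degree one part of $K_{p,\lambda}\otimes_RK_{p',\lambda'}$ is the cokernel of the difference of two commuting operators with disjoint spectra, so it is zero. Likewise $(A_d\otimes_RN_d)_1\subset(\bigwedge^2_RM)_1=0$, because the generic pencils of odd size form an open orbit.

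Let $D^\circ\subset D$ be the open set where the pencil is generic, $\rank q=\rho$, and the coordinates $f_i$, $(a_k,b_k)$ of a Gram factor $\sigma$ of $q$ are regular.

\begin{lemma}\label{lem:generic}
Let $4\le\rho<n$. The part of $D$ over generic pencils is reduced of pure codimension $\binom{c+1}2$, and $D^\circ$ is dense in it. If $\rho\ge5$, this part is irreducible, and the singular points of $D$ over generic or subgeneric pencils have surplus at least two.
\end{lemma}
\begin{proof}
Consider the fiber over a generic pencil, or over a subgeneric one if $\rho\ge5$. It contains $T_3=0$. By \eqref{eq:fiber} and the determinantal bound on codimension, it has pure codimension $\binom{c+1}2$. Lemma~\ref{lem:iso} and \eqref{eq:fiber} apply also with $\rho-1$ in place of $\rho$. So $\rank q<\rho$ only in codimension at least $c+1\ge2$ in the fiber.

Where $\rank q=\rho$, we use the principal bundle given by the Gram map. If $\sigma$ has regular coordinates, the fiber is smooth at the corresponding point. The tangent space of $D$ there has codimension at least $\binom{c+1}2$, so $D$ is smooth too. The irregular points have codimension at least $\rho-3$ in a generic fiber, and at least $\rho-4$ in a subgeneric one. This proves density and the bound on singular points. Reducedness follows from Proposition~\ref{prop:sym}.

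Finally, every component over the generic pencils dominates them, by dimension. For $\rho\ge5$ the fibers are irreducible because $Z$ is, so there is only one component.
\end{proof}

The splitting by rulings in the next lemma is the one found for $\mathrm{SO}(4)$ in \cite{Choy}.

\begin{lemma}\label{lem:four}
Let $\rho=4$ and $n\ge6$. Then $D$ is reducible. If $n$ is even, the open subscheme of $D$ where $\Delta\ne0$, if nonempty, is integral of codimension $\binom{c+1}2$.
\end{lemma}
\begin{proof}
If $n=2d-1$, a point of $D^\circ$ gives a map $f$ of degree $d\ge4$ from $\PP^1$ to the quadric surface in $\PP H$. Its unordered bidegree is locally constant on $D^\circ$. Both $\{1,d-1\}$ and $\{2,d-2\}$ occur, so $D^\circ$ is disconnected.

If $n$ is even, a point of $D^\circ$ attaches an isotropic plane in $H$ to each of the $n/2\ge3$ points $p_k$. The two rulings divide these points into two classes, whose unordered sizes are locally constant. All sizes occur, since two general planes in one ruling already span $H$. So $D^\circ$ is again disconnected. The two components of $J_1$ are exchanged by $\mathrm O(H)$. Hence the locus where one class is empty has irreducible fibers over the generic pencils, and it gives exactly one component of $D$.

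The locus $\Delta\ne0$ is covered by $\GL(V)$-translates of its part over generic pencils. It is therefore reduced, and each of its components contains a point $T\in D^\circ$. For $g$ in a dense open subset of $\GL(V)$ we have $gT\in D^\circ$. The corresponding $p_k$ form a line section of the smooth Pfaffian curve of $T$. The monodromy of these sections is the full symmetric group \cite[Ch.~III, \S1]{ACGH}, and it preserves the division into classes. As $n/2\ge3$, one class is empty. So there is only one such component.
\end{proof}

\subsection{Degenerate pencils}
\begin{prop}\label{prop:surplus}
Let $5\le\rho<n$ and $3c\le2n$. Let $C\subset D$ be an irreducible closed set that is stable under $\GL(V)$, and let $T$ be a general point of $C$. If the pencil of $T$ is not generic, then $C$ has surplus at least one. If it is neither generic nor subgeneric, and $3c<2n$, then $C$ has surplus at least two.
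\end{prop}
\begin{proof}
Put $z=\dim U_0$, $n'=n-z$ and $\rho'=\rho+2z$. Choose a complement $U'$ of $U_0$, and let $T'$ be the restriction of $T$ to $U'$. Then $T'\in D_{n',t}$ and $t=2n'+\rho'$. The pencil of $T'$ has no common kernel. Below, $M,u,\varepsilon,\gamma$ refer to this pencil, with $\dim H=\rho'$. Let $u_0$ be the number of $d_i$ equal to $2$. We have
\begin{equation}\label{eq:u}
u_0\le u\le n'/3\le\rho.
\end{equation}

\emph{Step 1: the common kernel.} Since $C$ is stable under $\GL(V)$, the pencil $(T_1+\tau\alpha T_3,T_2+\tau\beta T_3)$ has a common kernel of dimension $z$ for all $\alpha,\beta$ and small $\tau$. So for $w\in U_0$ there is a $\dot w\in U$ with $\alpha T_3w+T_1\dot w=0$ and $\beta T_3w+T_2\dot w=0$. For $(w_1,w_2)\in\Sigma$ we obtain
\[
\beta T_3(w_1,w)-\alpha T_3(w_2,w)=T_1(w_2,\dot w)-T_2(w_1,\dot w)=0.
\]
Thus $T_3(U_0,U_1)=0$, where $U_1\supset U_0$ is spanned by the components of the elements of $\Sigma$. The annihilator of $U_1$ is the subspace of $M_0$ killed by $x$ and $y$. It comes from the summands $N_2$ and has dimension $u_0$.

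So $T$ is determined by $T'$, by $zn'$ parameters for $U_0$, and by $zu_0$ parameters for $T_3|_{U_0\times U'}$. If $k$ is the codimension of the set of tensors in $D_{n',t}$ with the pencil type of $T'$, then
\begin{equation}\label{eq:codimC}
\codim C\ge2zn'+3\binom z2-zu_0+k.
\end{equation}
Suppose that $3z>c$. By \eqref{eq:u} and $n\ge c+5$, the right side is at least
\[
\tfrac32z(n-1)\ge\tfrac12(c+1)(c+4)\ge\tbinom{c+1}2+2,
\]
and we are done. So assume that $3z\le c$, which means $\rho'\le n'$. Lemma~\ref{lem:type} gives $k\ge\binom{c-3z+1}2+\gamma+\varepsilon-\binom u2$. By \eqref{eq:codimC}, the surplus of $C$ is at least $z(2n-3c)+s$, where
\[
s=4z^2-3z-zu_0+\gamma+\varepsilon-\binom u2.
\]
A subgeneric pencil has $s\ge\varepsilon=1$. It remains to prove that $s\ge1$ if $z\ge1$, and that $s\ge2$ if $z=0$ and the pencil is neither generic nor subgeneric.

\emph{Step 2: $u\ge2$.} Apply Lemma~\ref{lem:orth} to the first equations in \eqref{eq:cross}, and use $u_0\le u$. For some $j\le\min\{u,\rho'/2\}$ we get
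\[
s\ge\bigl[4z^2-3z+j(j-1-z)-\kappa\bigr]+(u-j)\Bigl(3\rho'-4j-5-z-\frac{u-j-1}2\Bigr).
\]
Since $u\le\rho$, the last factor is at least $(5\rho'-7j-9)/2$. This number is nonnegative, because $\rho'\ge5$ and $j\le\lfloor\rho'/2\rfloor$.

If $j\le1$, the last factor exceeds $4$, the bracket is nonnegative, and $u-j\ge1$. So $s\ge2$. Now let $j\ge2$. For $z=0$ the bracket is $j(j-1)-\kappa\ge2$, since $\kappa\ne0$ forces $j\ge3$. For $z=1$ it is $(j-1)^2-\kappa\ge1$, since $\kappa\ne0$ forces $j\ge4$. For $z\ge2$ it is at least $4z^2-3z-(z+1)^2/4-2>1$.

\emph{Step 3: $u=1$.} We claim that $\gamma+\varepsilon\ge2$ if $M$ has a summand $K_{p,\lambda}$. Work in $Z_d\times J_\lambda$. The locus $f(p)=0$ has codimension $\dim Z_d-\dim Z_{d-1}=\rho'-2\ge3$. Where $f(p)\ne0$ and $(a,b)$ is regular, the condition $f(p)\perp a(0),b(0)$ has codimension two. This holds because $\mathrm{SO}(H)$ is transitive on nonzero isotropic vectors, and those orthogonal to a given isotropic plane have codimension two. The irregular pairs have codimension at least two if $\lambda=1$. If $\lambda>1$, they have codimension at least one and $\varepsilon\ge1$. This proves the claim.

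The claim settles $z=0$. Let $z\ge1$. If $u_0=0$, then $s\ge4z^2-3z\ge1$. If $u_0=1$, then a summand $K_{p,\lambda}$ is present because $n'\ge\rho'>3$, so $s\ge2$.

\emph{Step 4: $u=0$.} Here $s=4z^2-3z+\gamma+\varepsilon$. The only case left is $z=0$ and $\varepsilon=1$, with all $\lambda_k=1$ and two equal points $p_k=p_l$. Then $Z$ is irreducible, and the last equation in \eqref{eq:cross} does not vanish on it. So $\gamma\ge1$ and $s\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
We first record a construction for $\rho\ge5$ and $c\ge4$. Let $C_0\subset D$ be the set of tensors that lie in $V\otimes\bw W'$ for a hyperplane $W'\subset W$ and have a generic pencil there. The tensor determines $W'$. By Lemma~\ref{lem:generic} for $D_{n-1,t}$,
\begin{equation}\label{eq:C0}
\codim C_0=2(n-1)+\binom{c-2}2=\binom{c+1}2+2n-3c+1.
\end{equation}

(1) Every component of $D$ has surplus at most zero. By Proposition~\ref{prop:surplus}, it meets the part over generic pencils. By Lemma~\ref{lem:generic}, $D$ is then irreducible and generically reduced, of codimension $\binom{c+1}2$. It is Cohen-Macaulay by Proposition~\ref{prop:sym}, so $I_{n,t}$ is prime.

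If $3c<2n$, Proposition~\ref{prop:surplus} and Lemma~\ref{lem:generic} show that every component of the singular locus has surplus at least two. So $D$ is normal by Serre's criterion. If $3c=2n$, then $C_0$ has codimension one in $D$. At a general $T\in C_0$ the rank of $\varphi_T$ is $t$. The tangent space of $D$ at $T$ is thus given by the $\binom{c+1}2$ linear equations saying that the quadratic form $\varphi_{\dot T}$ vanishes on $\ker\varphi_T$. This kernel contains a nonzero vector $(w,0,0)$, on which every $\varphi_{\dot T}$ vanishes. So the equations are dependent, $D$ is singular along $C_0$, and $D$ is not normal.

(2) The ideal $I_{5,14}$ is prime by Theorem~\ref{thm:known}. If $\rho\ge5$ and $3c>2n$, then $C_0$ has surplus at most zero by \eqref{eq:C0}. It misses the open part over generic pencils, which has surplus zero. So $D$ is reducible. Lemma~\ref{lem:four} covers $\rho=4$ and $n\ge6$. We may now assume that $\rho\le3$.

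If $t\le2$, the radical of $I_{n,t}$ contains all linear forms, since a nonzero $\varphi_T$ has rank at least four. By Theorem~\ref{thm:known}, the radical of $I_{3,t}$ contains a cubic for $3\le t\le8$, and that of $I_{4,t}$ contains a sextic for $9\le t\le11$. These ideals are generated in degree $t+1$, so they are not radical. By inheritance (Section~\ref{sec:inherit}), this settles $t\le11$. Inheritance also reduces $t\ge12$ to the cases $\rho\in\{2,3\}$ with $n\ge5$.

In these cases we show that the fiber over every generic pencil is nonreduced. In characteristic zero this implies that $D$ is nonreduced. The fiber is defined by forms of degree $\rho+1\ge3$ on the linear space of possible $q$.

If $n$ is even, this space consists of all symmetric matrices with zero $2\times2$ diagonal blocks. As $H$ has no isotropic planes, every pair $(a_k,b_k)$ is dependent. So the determinant of an off-diagonal block is a nonzero quadric that vanishes on the support of the fiber.

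Let $n=2d-1$. By \eqref{eq:seq}, the possible $q$ are the quadrics containing a rational normal curve of degree $d\ge3$. For $\rho=2$, such a quadric of rank at most two vanishes on the span of the curve. This gives nonzero linear equations on the support. For $\rho=3$, consider the elements $f=gf'\in Z_d$, where $f'$ parametrizes the conic in $\PP H$ and $g\in R_{d-2}$. They have $d+2=\dim Z_d$ parameters, so they are dense in a component. At these points the differential of the equations takes values in $gR_{d+2}\ne R_{2d}$. The component is therefore nonreduced. The coefficients of $f$ span $H$, so $\rank q=3$, and the fiber is nonreduced as well.
\end{proof}

\end{document}
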